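\documentclass[11pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sP}{{\mathcal P}}
\newcommand{\ssH}{{\mathfrak H}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\SL}{{\rm SL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\Aut}{{\rm Aut}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title[Infinitely Generated Invariants for Hypersurfaces]{Infinitely Generated Invariants for Hypersurfaces in Weighted Projective Spaces and Toric Varieties}
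\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Moduli spaces of hypersurfaces in a weighted projective space or a toric variety are quotients by an automorphism group which is usually not reductive. We show that Hilbert's fourteenth problem has a negative answer for these actions. Finite generation fails for the unipotent radical acting on del Pezzo surfaces of degree two, and for the full automorphism group acting on octics in $\P(2,2,2,3,3,4)$. It also fails for the anticanonical Calabi-Yau threefolds in a smooth toric fourfold. The obstruction comes from the periods of plane quartics at the deepest cusp.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}
All varieties and algebraic groups are defined over $\C$.

\subsection*{Hilbert's fourteenth problem for hypersurfaces}

The moduli space of hypersurfaces of a given degree in $\P^n$ is compactified by the projective spectrum of a ring of invariants. This construction rests on Hilbert's theorem that the ring is finitely generated. One wants the same construction in weighted projective spaces and in toric varieties, in particular for the Calabi-Yau hypersurfaces of mirror symmetry (cf.\ \cite{CK}). Hilbert's theorem is not available there, since the automorphism group need not be reductive.

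Let $Y$ be a projective simplicial toric variety and $G$ the group of graded automorphisms of its Cox ring. The group $\Aut^0(Y)$ is the quotient of $G$ by the diagonalizable subgroup which defines the grading (cf.\ \cite{Cox}). Let $U$ be the unipotent radical of $G$. Let $V$ be the piece of the Cox ring in a fixed big class, so that $\P(V)$ is a complete linear system on $Y$. For a character $\chi$ of $G$ put
$$R_\chi=\bigoplus_{n\geq 0}\{P\in \C[V] : P(gF)=\chi(g)^nP(F)\ \text{ for all } g\in G,\ F\in V\}.$$
If $\chi$ is the character of a nonconstant semi-invariant, then $R_\chi$ is the ring of $\Aut^0(Y)$-invariant sections for an ample linearization on $\P(V)$.

\begin{problem}\label{problem}
Assume that the general member of $\P(V)$ is quasi-smooth.
\begin{enumerate}
\item[({\bf U})] Is $\C[V]^U$ finitely generated?
\item[({\bf G})] Is $R_\chi$ finitely generated for every $\chi$?
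\item[({\bf CY})] Does ({\bf G}) hold at least for anticanonical Calabi-Yau hypersurfaces?
\end{enumerate}
\end{problem}

Since $G/U$ is reductive, ({\bf U}) implies ({\bf G}). The following is known.

\begin{example}[General linear actions]
Invariants are finitely generated for linear actions of $\G_a$, by Weitzenb\"ock \cite{Wei}. By Grosshans \cite{Gro}, the same holds for the unipotent radical of a parabolic subgroup when the action extends to the ambient reductive group. Nagata \cite{Nag} found the first counterexample, Mukai \cite{Muk} found one for $\G_a^3$, and one for $\G_a^2$ has appeared recently \cite{Ga2}. These representations were built for the purpose. In Problem \ref{problem} the group and the representation are both dictated by the geometry.
\end{example}

\begin{example}[Non-reductive quotients]
Doran and Kirwan \cite{DK} defined quotients which do not require finite generation. Kirwan \cite{Kir} singled out its possible failure as the first obstacle to constructing moduli of toric hypersurfaces, and studied curves in $\P(1,1,2)$. B\'erczi, Doran, Hawes and Kirwan \cite{BDHK} proved finite generation for groups with graded unipotent radical, under a condition on stabilizers and for the special linearizations called well adapted. Bunnett \cite{Bun} applied their theory to quasi-smooth hypersurfaces in weighted projective spaces.
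\end{example}

These results leave Problem \ref{problem} open, and we know of no earlier counterexample to any part of it.

\subsection*{Failure of finite generation}

We answer all three questions in the negative.

\begin{enumerate}
\item[(I)] For quartics in $\P(1^n,2)$, the ring $\C[V]^U$ is finitely generated if and only if $n\leq 2$ (Theorem \ref{main1}). So ({\bf U}) already fails for del Pezzo surfaces of degree two, where $\G_a^6$ acts on $\C^{22}$ by completing the square.

\item[(II)] For octics in $\P(2,2,2,3,3,4)$, the ring $R_\chi$ is not finitely generated for infinitely many pairwise non-proportional characters $\chi$ (Theorem \ref{main2}). The general octic is a quasi-smooth Fano fourfold. Each of these rings gives the whole function field of the moduli problem.

\item[(III)] There is a smooth projective toric fourfold whose general anticanonical divisor is a smooth Calabi-Yau threefold, and for which some $R_\chi$ is not finitely generated (Theorem \ref{main3}).
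\end{enumerate}

The three proofs use one criterion. In the del Pezzo case, a graded direct summand $\sA$ of $\C[V]^U$ turns out to be the algebra of all vector-valued Siegel modular forms of degree three. At the zero-dimensional cusp, the monodromy forces the constant term of such a form to be a scalar. So the first two Fourier coefficients map $\sA$ to an algebra whose maximal ideal has square zero. Theta series of the lattice $E_8$ show that the image has infinite dimension. For (II) and (III) we choose the ambient variety so that enough of these theta series give semi-invariants of the full group.

Two ingredients are due to others. The correspondence between modular forms of degree three and concomitants of ternary quartics vanishing along the double conics is a theorem of Cl\'ery, Faber and van der Geer \cite{CFG}, which builds on Igusa \cite{Igu}. We include a proof of the version we need. The use of the lowest Fourier coefficients is adapted from Grundh's proof that the ring of vector-valued modular forms of degree two is not finitely generated (cf.\ \cite{vdG}).

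\section{Invariants of the Unipotent Radical}

\subsection*{Completing the square}
Let $S_k$ be the space of forms of degree $k$ in $x_1,\dots,x_n$, and let $w$ be a variable of weight two. The quartics on $\P(1^n,2)$ form the space
$$V_n=\{f=aw^2+2qw+r : a\in\C,\ q\in S_2,\ r\in S_4\}.$$
The unipotent radical is the vector group $U_n=S_2$. An element $p\in U_n$ acts by $w\mapsto w+p$, that is,
$$(a,q,r)\longmapsto (a,\ q+ap,\ r+2pq+ap^2).$$
It fixes $a$ and the branch quartic $b=q^2-ar$.

For $d\geq 0$ and $m\in\Z$, let $I^{(m)}_d$ be the space of homogeneous polynomials of degree $d$ on $S_4$ which vanish to order at least $m$ at every square $q^2$. For $m\leq 0$ this is no condition.

\begin{lemma}\label{rees}
One has
$$\C[V_n]^{U_n}=\bigoplus_{d\geq 0,\ m\in\Z}\{a^{-m}\Phi(b):\Phi\in I_d^{(m)}\}.$$
\end{lemma}
\begin{proof}
On the open set $a\neq0$ we may use $(a,q,b)$ as coordinates, and $U_n$ acts by all translations in $q$. The invariants on this set are therefore the sums of functions $a^{-m}\Phi(b)$, with $\Phi$ homogeneous of some degree $d$.

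Such a function has weights $2d-m$ and $2d-2m$ under the scalings of $f$ and of $w$. These weights determine $(d,m)$, and both scalings preserve $\C[V_n]$. Hence a sum is a polynomial if and only if each of its bihomogeneous terms is.

Finally, for $m>0$ the power $a^m$ divides $\Phi(q^2-ar)$ if and only if $\Phi$ vanishes to order $m$ along every line through every point $q^2$. This means $\Phi\in I_d^{(m)}$.
\end{proof}

\subsection*{A direct summand}
We use the following standard fact.

\begin{lemma}\label{summand}
Let $R$ be a Noetherian ring graded by an abelian group, and let $R'$ be the sum of the pieces indexed by a subgroup. Then $R'$ is Noetherian.
\end{lemma}
\begin{proof}
The projection $R\to R'$ is $R'$-linear. So $JR\cap R'=J$ for every ideal $J$ of $R'$.
\end{proof}

From now on $n=3$, unless another value is specified.

\begin{definition}
We put $\sA=\bigoplus_{k\geq0}I^{(k)}_{2k}\subset \C[S_4]$. Through $\Phi\mapsto a^{-k}\Phi(b)$ we identify $\sA$ with the part of $\C[V_3]^{U_3}$ where $d=2m$.
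\end{definition}

\section{Periods of Plane Quartics}

\subsection*{Framed period matrices}
Let $\ssH_3$ be the Siegel upper half space. Let $\sP\cong\ssH_3\times\GL_3$ be the set of $3\times 6$ matrices
$$\Omega=(g\tau,\ g),\qquad \tau\in\ssH_3,\quad g\in\GL_3.$$
It is a complex manifold of dimension $15$. The group $\GL_3$ acts on it by left multiplication, and $\Gamma=\Sp_6(\Z)$ acts by right multiplication.

A {\it frame} on a smooth curve of genus three is a basis of its holomorphic $1$-forms. A frame and a symplectic basis of the homology give a period matrix in $\sP$, whose rows correspond to the forms. Let $\sP^0\subset\sP$ be the set of matrices which arise from non-hyperelliptic curves. We recall three classical facts.

\begin{itemize}
\item Every isomorphism between polarized Jacobians is induced, up to sign, by an isomorphism of the curves (Torelli).
\item Every indecomposable principally polarized abelian threefold is a Jacobian (cf.\ \cite{OU}). The decomposable ones form an analytic subset of codimension two in $\ssH_3$.
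\item There is a scalar modular form $\chi_{18}$ of weight $18$ whose zeros are exactly the hyperelliptic and the decomposable points (cf.\ \cite{Igu}). In particular $\sP\setminus\sP^0$ is a hypersurface.
\end{itemize}

A smooth quartic $b\in S_4$ has a frame $\omega(b)$ given by Poincar\'e residues. In the chart $x_3=1$ it is
$$\omega_i(b)=\frac{x_i\,dx_1}{\partial_2b},\qquad i=1,2,3.$$
Let $\Omega(b)\in\sP/\Gamma$ be its period matrix. A linear change of variables in the residue gives
\begin{equation}\label{equivariance}
\Omega\big(\det(h)\cdot b\circ h^{-1}\big)=h\,\Omega(b)\quad (h\in\GL_3),\qquad \Omega(cb)=c^{-1}\Omega(b)\quad (c\in\C^*).
\end{equation}

Conversely, a frame embeds a non-hyperelliptic curve in $\P^2$, and exactly one equation $b$ of the image has $\omega(b)$ equal to the given frame. By the Torelli theorem, $\Omega\in\sP^0$ determines the framed curve up to the sign of the frame. So it determines a quartic $\pm b(\Omega)$. The local lifts of $b\mapsto\Omega(b)$ are locally injective holomorphic maps between manifolds of dimension $15$, hence local isomorphisms. Therefore $\pm b(\Omega)$ depends holomorphically on $\Omega\in\sP^0$.

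\subsection*{Degeneration to a double conic}
Let $q_0$ be a smooth conic and $r_0$ a quartic which meets it transversally. For $(q,r,t)\in S_2\times S_4\times\C$ near $(q_0,r_0,0)$, the curves
$$C_{q,r,t}=\{q(x)=ty,\ \ y^2=r(x)\}\subset\P(1,1,1,2)$$
form a smooth family of genus three. By adjunction their canonical bundle is $\sO(1)$, and the residues
$$\eta_i=\frac{x_i\,dx_1}{2y\,\partial_2q-t\,\partial_2r}\qquad (x_3=1)$$
are a frame on every fiber. The fibers with $t=0$ are hyperelliptic.

\begin{lemma}\label{conic}
{\rm (1)} For $t\neq0$ the framed curve $(C_{q,r,t},\eta)$ is the plane quartic $b=t^{-1}(q^2-t^2r)$ with its frame $\omega(b)$.

{\rm (2)} Near a hyperelliptic fiber, every holomorphic family of framed curves of genus three is a pull-back of one of the families $(C_{q,r,t},\eta)$.
\end{lemma}
\begin{proof}
(1) Eliminate $y=q/t$. On the curve one has $\partial_2b=2y\,\partial_2q-t\,\partial_2r$.

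(2) The canonical ring of the hyperelliptic fiber is $\C[x_1,x_2,x_3,y]/(q_0,\,y^2-r_0)$, where the $x_i$ are the given frame. The direct images of the powers of the relative canonical bundle are locally free and commute with base change. So the generator $y$ and the two relations extend to nearby fibers.

The relations take the form $q-ty$ and $\alpha y^2+2py-r$, with holomorphic coefficients, and at the given fiber $t=0$, $\alpha=1$, $p=0$. After dividing by $\alpha$ and completing the square, we may assume $\alpha=1$ and $p=0$. The fibers are then the curves $C_{q,r,t}$.

The frame $\eta$ and the given frame define the same map to $\P^2$. So $\eta$ is $c$ times the given frame, for an invertible function $c$ on the base. Replacing $(q,t)$ by $(cq,ct)$ makes the two frames equal.
\end{proof}

\subsection*{Quartics and modular forms}
\begin{definition}
For $d\geq0$, let $\sM_d$ be the space of holomorphic $\Gamma$-invariant functions $F$ on $\sP$ which satisfy $F(c\Omega)=c^{-d}F(\Omega)$ and can be written as finite sums
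$$F(\tau,g)=\sum_i\varphi_i(g)F_i(\tau),\qquad \varphi_i\in\C[\GL_3].$$
We put $\sM=\bigoplus_d\sM_d$. Since $-1\in\Gamma$, only even $d$ occur.
\end{definition}

For $F\in\sM_d$, the map $\tau\mapsto F(\tau,\cdot)$ takes values in a finite-dimensional subspace of $\C[\GL_3]$ which is stable under right translation. The $\Gamma$-invariance says that this map is a vector-valued Siegel modular form. So the {\it Koecher principle} applies (cf.\ \cite{vdG}). It gives an absolutely convergent expansion
\begin{equation}\label{fourier}
F(\tau,g)=\sum_{T\geq0}c_T(F)(g)\,e^{2\pi i\,\tr(T\tau)},\qquad c_T(F)\in\C[\GL_3],
\end{equation}
over the positive semi-definite half-integral symmetric matrices $T$. It also says that, for every $c>0$, the function $F$ is bounded when ${\rm Im}\,\tau\geq c\cdot 1_3$ and $g$ stays in a compact set.

\begin{theorem}[Cl\'ery-Faber-van der Geer \cite{CFG}]\label{dictionary}
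The assignment $F\mapsto\Phi_F$, with $\Phi_F(b)=F(\Omega(b))$, is an isomorphism of algebras $\sM\to\sA$ which maps $\sM_{2k}$ onto $I^{(k)}_{2k}$. If $F\in\sM_{2k}$ vanishes at all hyperelliptic points, then $\Phi_F\in I_{2k}^{(k+1)}$.
\end{theorem}
\begin{proof}
{\it Step} 1: $\Phi_F$ {\it is a polynomial.} Let $F\in\sM_{2k}$. The function $\Phi_F$ is holomorphic on the smooth quartics, and homogeneous of degree $2k$ by \eqref{equivariance}.

Let $b_0$ be a quartic whose only singularity is one node, and let $\delta$ be a local equation of the discriminant at $b_0$. Choose the homology basis so that the first column of $g$ consists of the periods over the vanishing cycle. We use the standard description of the periods of a nodal degeneration (cf.\ \cite[Ch.~III]{Fay}). The matrix $g(b)$ extends holomorphically and invertibly to $b_0$. The matrix
$$\tau(b)-\frac{\log\delta(b)}{2\pi i}\,{\rm diag}(1,0,0)$$
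also extends holomorphically, and its lower $2\times2$ block at $b_0$ is a period matrix of the normalization.

It follows that ${\rm Im}\,\tau(b)\geq c\cdot1_3$ near $b_0$, for some $c>0$. By the Koecher principle $\Phi_F$ is bounded there. The remaining singular quartics have codimension two. Hence $\Phi_F$ extends to a homogeneous entire function, which is a polynomial.

{\it Step} 2: {\it the order along the squares.} For general $(q,r)$, let $\Omega(t)$ be the period matrix of $(C_{q,r,t},\eta)$. It is holomorphic at $t=0$. Lemma \ref{conic}(1) gives
$$\Phi_F(q^2-t^2r)=t^{2k}F(\Omega(t)).$$
So $a^k$ divides $\Phi_F(q^2-ar)$, and $\Phi_F\in I^{(k)}_{2k}$. If $F(\Omega(0))=0$, then the left side, being a polynomial in $t^2$, is divisible by $t^{2k+2}$. This proves the last assertion.

The map $F\mapsto\Phi_F$ is multiplicative, and it is injective because $\sP^0$ is dense.

{\it Step} 3: {\it surjectivity.} Let $\Phi\in I_{2k}^{(k)}$. As its degree is even, $F(\Omega)=\Phi(b(\Omega))$ is a well-defined holomorphic function on $\sP^0$. It is $\Gamma$-invariant and homogeneous of degree $-2k$.

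Consider a hyperelliptic point of $\sP$, and the bundle of frames over the Kuranishi space of the corresponding curve. This bundle has dimension $15$. Its period map to $\sP$ has discrete fibers by the Torelli theorem, so it is open. By Lemma \ref{conic}, the pull-back of $F$ is locally $t^{-2k}\Phi(q^2-t^2r)$, where $q,r,t$ are holomorphic functions on the bundle. This expression is a polynomial in $(q,r,t)$. Therefore $F$ is bounded near every hyperelliptic point, and it extends across these points. It then extends across the decomposable locus, which has codimension two.

By \eqref{equivariance}, $F(\tau,g)=\Phi(\det(g)\cdot b(\tau,1)\circ g^{-1})$ on $\sP^0$. So the functions $F(\tau,\cdot)$ lie in a fixed finite-dimensional subspace of $\C[\GL_3]$ for a dense set of $\tau$, and by continuity for all $\tau$. Thus $F\in\sM_{2k}$ and $\Phi_F=\Phi$.
\end{proof}

\begin{example}\label{chi}
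The function $\det(g)^{-18}\chi_{18}(\tau)$ lies in $\sM_{54}$. It gives a nonzero $\SL_3$-invariant polynomial $\Xi\in I^{(28)}_{54}$.
\end{example}

\section{A Criterion for Infinite Generation}

\subsection*{The first two Fourier coefficients}
Put $T_1={\rm diag}(1,0,0)$, and let $\varepsilon$ be a variable with $\varepsilon^2=0$. Using Theorem \ref{dictionary} and \eqref{fourier}, define a linear map
$$\psi:\sA\longrightarrow\C[\SL_3][\varepsilon],\qquad \psi(\Phi_F)=\big(c_0(F)+\varepsilon\,c_{T_1}(F)\big)\big|_{\SL_3}.$$

\begin{lemma}\label{psi}
The map $\psi$ is a homomorphism of algebras, and its image lies in $\C\oplus\varepsilon\,\C[\SL_3]$.
\end{lemma}
\begin{proof}
Let $T'$ and $T''$ be positive semi-definite and half-integral. If $T'+T''=0$, both are zero. If $T'+T''=T_1$, the last two diagonal entries of each are zero. So each is a non-negative integral multiple of $T_1$, and one of them is zero. Multiplying Fourier series now shows that $\psi$ is a homomorphism.

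For $\gamma\in\SL_3(\Z)$ the matrix ${\rm diag}({}^t\gamma,\gamma^{-1})$ lies in $\Gamma$. Hence
$$F(\gamma\tau\,{}^t\gamma,\ g\gamma^{-1})=F(\tau,g).$$
Comparing constant terms gives $c_0(F)(g\gamma^{-1})=c_0(F)(g)$. The group $\SL_3(\Z)$ is Zariski dense in $\SL_3$, so $c_0(F)$ is constant on $\SL_3$.
\end{proof}

\begin{theorem}[A criterion for infinite generation]\label{criterion}
Let $R\to\sA$ be a homomorphism of $\C$-algebras. If its composition with $\psi$ has an infinite-dimensional image, then $R$ is not Noetherian. In particular $R$ is not finitely generated.
\end{theorem}
\begin{proof}
By Lemma \ref{psi} the image is $\C\oplus\varepsilon W$ for a subspace $W$ of $\C[\SL_3]$. Every subspace of $\varepsilon W$ is an ideal of the image. So if $W$ has infinite dimension, $R$ has a quotient which is not Noetherian.
\end{proof}

\subsection*{Theta covariants}
For $g\in\SL_3$ and $x\in\C^3$, let $\lambda_g(x)$ be the first coordinate of $g^{-1}x$. As $g$ varies, $\lambda_g$ runs through all nonzero linear forms.

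\begin{proposition}\label{theta}
For every $j\geq0$ divisible by $8$ there is a polynomial $K_j(b;x)$ on $S_4\times\C^3$, of degree $12+j$ in $b$ and of degree $j$ in $x$, with the following properties.
\begin{enumerate}
\item $K_j(\,\cdot\,;x)\in\sA$ for every $x$.
\item $K_j(b\circ h^{-1};hx)=K_j(b;x)$ for $h\in\SL_3$.
\item $\psi(K_0)=1+240\,\varepsilon$. For $j>0$ there is a constant $\rho_j>0$ such that
$$\psi\big(K_j(\,\cdot\,;x)\big)=\varepsilon\,\rho_j\,\lambda_g(x)^j.$$
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Lambda\subset{\mathbb R}^8$ be the lattice $E_8$. Its $240$ roots are the vectors $\pm e_k\pm e_l$ with $k\neq l$, and the vectors $\frac12(\pm1,\dots,\pm1)$ with an even number of minus signs. Let $v=e_1+ie_2$, so that $v\cdot v=0$. For $Z\in(\C^8)^3$ put
$$\vartheta(\tau,Z)=\sum_{X\in\Lambda^3}\exp\Big(\pi i\sum_{k,l}\tau_{kl}\,X_k\cdot X_l+2\pi i\sum_kX_k\cdot Z_k\Big).$$
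Since $\Lambda$ is even, $\vartheta$ is unchanged when an integral symmetric matrix is added to $\tau$. Since $\Lambda$ is unimodular, Poisson summation gives
$$\vartheta(-\tau^{-1},\tau^{-1}Z)=\det(\tau)^4\exp\Big(\pi i\sum_{k,l}(\tau^{-1})_{kl}\,Z_k\cdot Z_l\Big)\,\vartheta(\tau,Z).$$
The exponential factor is $1$ when all $Z_k$ are multiples of $v$.

The group $\Gamma$ is generated by the integral translations of $\tau$ and by the element acting as $(\tau,g)\mapsto(-\tau^{-1},g\tau)$. Therefore
$$\det(g)^{-4}\,\vartheta\big(\tau,(g^{-1}x)\otimes v\big)$$
is $\Gamma$-invariant for every $x\in\C^3$. Up to a constant factor, its Taylor term of degree $j$ in $x$ is
$$\Theta_j(\Omega;x)=\det(g)^{-4}\sum_{X\in\Lambda^3}\Big(\sum_k(g^{-1}x)_k\;v\cdot X_k\Big)^{j}\exp\Big(\pi i\sum_{k,l}\tau_{kl}\,X_k\cdot X_l\Big).$$
Thus $\Theta_j(\,\cdot\,;x)\in\sM_{12+j}$, and $\Theta_j(h\Omega;hx)=\Theta_j(\Omega;x)$ for $h\in\SL_3$. Put $K_j(b;x)=\Theta_j(\Omega(b);x)$. Then (1) follows from Theorem \ref{dictionary}, and (2) from \eqref{equivariance}.

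Only $X=0$ contributes to $c_0$. The terms which contribute to $c_{T_1}$ are $X=(\alpha,0,0)$ with $\alpha$ a root. This gives (3) with $\rho_j=\sum_\alpha(v\cdot\alpha)^j$. The nonzero values of $v\cdot\alpha$ are of the form $\pm1\pm i$ for $4$ roots, $\pm1$ or $\pm i$ for $48$ roots, and $\frac12(\pm1\pm i)$ for $128$ roots. As $(1\pm i)^8=16$, we find
$$\rho_j=4\cdot16^{j/8}+48+128\cdot16^{-j/8}>0.$$
\end{proof}

\section{Del Pezzo Surfaces of Degree Two}

\begin{theorem}\label{main1}
The ring $\C[V_n]^{U_n}$ of invariants of quartics in $\P(1^n,2)$ is finitely generated if and only if $n\leq2$.
\end{theorem}
\begin{proof}
Fix $x\neq0$. The function $g\mapsto\lambda_g(x)$ on $\SL_3$ is not constant, so its powers are linearly independent. By Proposition \ref{theta} and Theorem \ref{criterion}, the algebra $\sA$ is not Noetherian. By Lemma \ref{summand}, neither is $\C[V_3]^{U_3}$.

Let $n>3$. The simultaneous scaling of $x_4,\dots,x_n$ normalizes $U_n$, so it grades $\C[V_n]^{U_n}$. The polynomials of degree zero are those which depend only on the restriction of $f$ to $x_4=\dots=x_n=0$. On this restriction $U_n$ acts through $U_3$. So the part of degree zero is $\C[V_3]^{U_3}$, and Lemma \ref{summand} applies again.

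For $n=1$ the ring is $\C[a,b]$. For $n=2$, Lemma \ref{rees} identifies it with the Cox ring of the blow-up of $\P^4$ along the surface of squares. This surface is the isomorphic projection of the Veronese surface, whose ideal is generated by cubics. Let $H$ be the hyperplane class and $E$ the exceptional divisor. Then $H$ and $3H-E$ are nef and span the Picard group. So the anticanonical class $5H-E=2H+(3H-E)$ is ample. The Cox ring of a Fano manifold is finitely generated by \cite[Corollary 1.3.2]{BCHM}.
\end{proof}

\begin{corollary}
The blow-up of the space $\P^{14}$ of plane quartics along the smooth subvariety of double conics is not a Mori dream space. The symbolic Rees algebra of the ideal of double conics is not Noetherian.
\end{corollary}
\begin{proof}
The two rings in question are the sums of the spaces $I_d^{(m)}$ over $m\in\Z$ and over $m\geq0$. In both, the part where $d=2m$ is $\sA$.
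\end{proof}

\section{The Full Automorphism Group of a Weighted Projective Space}

The $\SL_3$-invariants in $\sA$ are the scalar modular forms, which form a finitely generated ring. So the argument of Theorem \ref{main1} does not by itself apply to question ({\bf G}). We now add two variables which attach a conic to the plane quartic and leave the unipotent radical unchanged. The covariants $K_j$ can then be contracted with this conic.

\subsection*{Octics and their semi-invariants}
Let $Y=\P(2,2,2,3,3,4)$, with coordinates $x_1,x_2,x_3$ of weight $2$, $u_1,u_2$ of weight $3$, and $w$ of weight $4$. This weighted projective space is well formed, and
$$G=U_3\rtimes(\GL_3\times\GL_2\times\G_m),\qquad \Aut(Y)=G/\G_m.$$
The space $V$ of forms of degree $8$ consists of the polynomials
$$f(x,w)+u_1^2\ell_1(x)+2u_1u_2\ell_2(x)+u_2^2\ell_3(x),\qquad f\in V_3,\quad \ell=(\ell_1,\ell_2,\ell_3)\in S_1^3.$$

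\begin{lemma}
The general octic is quasi-smooth.
\end{lemma}
\begin{proof}
The common zeros of $V$ in $\C^6\setminus\{0\}$ are the points with $x=w=0$. Elsewhere Bertini's theorem applies. At a common zero, the differential of the octic in the $x$-directions is $u_1^2\ell_1+2u_1u_2\ell_2+u_2^2\ell_3$. This is nonzero when the $\ell_i$ are linearly independent.
\end{proof}

Let $B(d,m,e)$ be the space of $\SL_3\times\SL_2$-invariant polynomials on $V$ of the form $a^{-m}\Phi(b,\ell)$, where $\Phi$ has degree $d$ in $b$ and degree $e$ in $\ell$. The scaling $(x,u,w)\mapsto(\alpha x,\beta u,\gamma w)$ acts on this space with weight
$$\alpha^{4d+e}\,\beta^{2e}\,\gamma^{2d-2m},$$
and this weight determines $(d,m,e)$. The group $U_3$ fixes $\ell$. So by Lemma \ref{rees}, the nonzero spaces $B(d,m,e)$ are exactly the eigenspaces of $G$ in $\C[V]$.

From Proposition \ref{theta} and Example \ref{chi} we have the nonzero semi-invariants
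\begin{align*}
a&\in B(0,-1,0), & D=\det(\ell_1,\ell_2,\ell_3)&\in B(0,0,3),\\
L=a^{-6}K_0(b)&\in B(12,6,0), & J=a^{-28}\,\Xi(b)&\in B(54,28,0).
\end{align*}

The conic $\ell_2^2-\ell_1\ell_3$ is invariant under $\SL_2$. Let $(c^*_{kl})$ be the adjugate of its symmetric matrix, and put
$$\Delta_\ell=\sum_{k,l}c^*_{kl}\,\frac{\partial^2}{\partial x_k\partial x_l}.$$
This operator has degree $4$ in $\ell$. Replacing $\ell$ by $\ell\circ h^{-1}$, with $h\in\SL_3$, changes $c^*$ to $hc^*\,{}^th$. Hence $\Delta_{\ell\circ h^{-1}}(K\circ h^{-1})=(\Delta_\ell K)\circ h^{-1}$ for every form $K(x)$. By Proposition \ref{theta}(1) and (2), for $j$ divisible by $8$ we get
$$H_j=a^{-(6+j/2)}\,\Delta_\ell^{j/2}K_j(b;x)\ \in\ B(12+j,\ 6+j/2,\ 2j).$$

\subsection*{Application of the criterion}
\begin{theorem}\label{main2}
Let $k$ and $l$ be positive integers, and let $\chi$ be the character of the semi-invariant $L^kD^l$.
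\begin{enumerate}
\item The ring $R_\chi$ of invariants of octics in $\P(2,2,2,3,3,4)$ is not finitely generated.
\item Every $\Aut(Y)$-invariant rational function on $\P(V)$ is a quotient of two elements of $R_\chi$ of the same degree.
\end{enumerate}
\end{theorem}
\begin{proof}
We have $R_\chi=\bigoplus_{n\geq0}B(12nk,\,6nk,\,3nl)$.

(1) Specialize $\ell$ to
$$\ell^0=(x_1+ix_2,\ x_3,\ -x_1+ix_2).$$
Since $d=2m$ in every piece of $R_\chi$, this gives a homomorphism $R_\chi\to\sA$. At $\ell^0$ the determinant $D$ is a nonzero constant and the conic is $x_1^2+x_2^2+x_3^2$. So $\Delta_{\ell^0}$ is the ordinary Laplacian. Let $\nu(g)$ be the sum of the squares of the coefficients of $\lambda_g$. Then
$$\Delta_{\ell^0}^{j/2}\,\lambda_g(x)^j=j!\;\nu(g)^{j/2}.$$

Let $j$ be a positive multiple of $24$. For $n$ large, the product
$$H_j\;L^{\,nk-1-j/12}\;D^{\,nl-2j/3}$$
is a polynomial, and it lies in the piece of degree $n$ of $R_\chi$. By Proposition \ref{theta}(3), the map $\psi$ sends its specialization to a nonzero multiple of $\varepsilon\,\nu^{j/2}$. The function $\nu$ is not constant on $\SL_3$, so these elements are linearly independent. Theorem \ref{criterion} gives (1).

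(2) Write a nonzero invariant rational function as $P_1/P_2$ in lowest terms. By unique factorization, $P_1$ and $P_2$ are semi-invariants with the same character. So they lie in one space $B(d,m,e)$. We are free to multiply both by the same semi-invariant.

After multiplying by $P_2^{11}$, we may assume that $d$ and $e$ are divisible by $12$. Multiplication by $J^2$ raises $d$ by $108$ and raises $m-d/2$ by $2$. Multiplication by $a$ lowers $m$ by $1$. So we can arrange that $m=d/2$, with $d$ still divisible by $12$. Powers of $L$ and $D$ then bring $(d,m,e)$ to $(12nk,6nk,3nl)$ for some $n$.
\end{proof}

{\bf Remark.} For $m\leq0$ there is no vanishing condition in the definition of $B(d,m,e)$, and the corresponding rings $R_\chi$ are finitely generated by Hilbert's theorem. Thus, for one and the same action, finite generation can be lost by changing the linearization.

\section{Calabi-Yau Threefolds in a Toric Fourfold}

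\subsection*{The fourfold}
Let $Y_0$ be the blow-up of $\P^2$ at $(0:0:1)$, with hyperplane class $H$ and exceptional class $E$. Form the two $\P^1$-bundles
$$Y_1=\P_{Y_0}\big(\sO\oplus\sO(2H)\big),\qquad Y=\P_{Y_1}\big(\sO\oplus\sO(H-E)\big).$$
Then $Y$ is a smooth projective toric fourfold. Its Picard group has a basis $H,E,M,N$ in which the variables of the Cox ring have the following degrees.
$$
\begin{array}{|c|c|c|c|c|c|c|}
\hline
z_1,z_2 & t & x_3 & s & w & y' & y\\
\hline
H-E & E & H & M & M+2H & N & N+H-E\\
\hline
\end{array}
$$
At a point of $Y$, none of the pairs $(z_1,z_2)$, $(t,x_3)$, $(s,w)$, $(y',y)$ is zero. Put $x_1=tz_1$ and $x_2=tz_2$. The piece of degree $kH$ is then $S_k$.

The anticanonical class is $6H-2E+2M+2N$. So an element of $V=H^0(Y,-K_Y)$ has the form
$$y^2f+yy'f'+y'^2f'',\qquad f=aw^2+2q(x)\,ws+r(x)\,s^2,$$
where $f'$ and $f''$ do not involve $y$ or $y'$. We regard $f$ as an element of $V_3$.

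\begin{lemma}
The general member $X$ of $\P(V)$ is a smooth Calabi-Yau threefold.
\end{lemma}
\begin{proof}
The products of one of $y^2$, $y'^2z_i^2$ with one of $w^2$, $s^2x_k^4$ lie in $V$, and they have no common zero on $Y$. So $X$ is smooth, and $K_X$ is trivial by adjunction. One has $H^i(Y,\sO_Y)=0$ for $i>0$ and $H^i(Y,K_Y)=0$ for $i<4$. Hence $X$ is connected and $h^1(\sO_X)=h^2(\sO_X)=0$.
\end{proof}

\subsection*{Invariants of the anticanonical system}
\begin{theorem}\label{main3}
For $V=H^0(Y,-K_Y)$ there is a character $\chi$ of $G$ such that $R_\chi$ is not finitely generated.
\end{theorem}
\begin{proof}
List the monomials which have the same degree as one of the variables. One finds that $G$ is generated by the scalings of the variables, by $\SL_2$ acting on $(z_1,z_2)$, and by the substitutions
$$x_3\mapsto x_3+\alpha x_1+\beta x_2,\qquad w\mapsto w+s\,p(x),\qquad y\mapsto y+y'(\alpha z_1+\beta z_2),$$
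with $\alpha,\beta\in\C$ and $p\in S_2$. The last substitution fixes $f$, and the second acts on $f$ through $U_3$. The first one and the group $\SL_2$ act on $f$ through the stabilizer in $\SL_3$ of the vector $e_3=(0,0,1)$.

For $n\geq1$, the product $K_{24n}K_0^{2n-1}$ is an $\SL_3$-covariant of degree $48n$ in $b$ and of degree $24n$ in $x$. Therefore the polynomial
$$P_n=a^{-24n}\,K_{24n}(b;e_3)\,K_0(b)^{2n-1}$$
is a semi-invariant of $G$. Its weight under a scaling depends linearly on these two degrees and on the exponent of $a$. So if $\chi$ is the character of $P_1$, then $P_n$ has character $\chi^n$, and $P_n\in R_\chi$.

Now let $P$ be any semi-invariant with character $\chi^n$. It is fixed by the scaling of $y'$, under which $f,f',f''$ have weights $0,1,2$. So $P$ depends only on $f$, and $P\in\C[V_3]^{U_3}$. The scalings of $y$ and $w$ show that it has the same bidegree $(d,m)=(48n,24n)$ as $P_n$. Hence $R_\chi$ is a subalgebra of $\sA$.

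By Proposition \ref{theta}(3),
$$\psi(P_n)=\varepsilon\,\rho_{24n}\,\lambda_g(e_3)^{24n}.$$
These elements are linearly independent, and Theorem \ref{criterion} applies.
\end{proof}

{\bf Remarks.} The character in Theorem \ref{main3} lies on the boundary of the cone of effective linearizations, since its invariants see only the leading coefficient $f$. In Theorem \ref{main2} the invariants give the whole function field of the quotient, but the degree $8$ is not a Cartier degree. We do not decide ({\bf G}) for Cartier degrees on weighted projective spaces, nor ({\bf U}) for curves of large degree in $\P(1,1,2)$.

\end{document}
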